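\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lk}{\mathcal L}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Fillrad}{\operatorname{Fillrad}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Volume, linking and displacement for self maps of a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croke bounded the volume of a Riemannian three sphere from below in terms of the shortest closed geodesic and the displacement of a free involution. We prove this inequality for every continuous self map, and for the volume of a single ball, with a constant within a factor $2.5$ of the best possible. We find the optimal constant, $\frac1{10}$, in the underlying estimate of the filling radius by curves that link their images. We also show that the ball and filling radius versions of the inequality fail on $S^n$ for every $n\geq4$, and fail even for free involutions when $n\geq6$.
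\end{abstract}

\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Introduction}

Let $g$ be a Riemannian metric on a sphere, with volume $\Vol(g)$, and let $L(g)$ be the least length of a nonconstant closed geodesic. The displacement of a continuous self map $f$ of the sphere is $D(g,f)=\min_x d(x,f(x))$. Our main result is:

\begin{theorem}\label{main}
For every Riemannian metric $g$ on $S^3$ and every continuous map $f:S^3\to S^3$,
$$\Vol(g)^{\frac13}\geq\frac1{4\sqrt[3]3}\,\min\{L(g),2D(g,f)\}.$$
\end{theorem}

Croke \cite{Cr2} proved this, with the constant $\frac1{3180}$, when $f$ is an \emph{antipodal map}, that is, a smooth involution without fixed points. Inserting Nabutovsky's later filling radius estimate \cite{Na} into his proof gives the constant $1/(12\sqrt[3]3)\approx1/17.3$ for such maps. Our constant is about $1/5.77$. The round sphere shows that no constant above $(4\pi)^{-1/3}\approx1/2.32$ is possible.

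On $S^2$ each term of the minimum is separately bounded by the area. For the displacement of antipodal maps this is due to Berger \cite{Be}, and for $L(g)$ to Croke \cite{Cr1}. Dibble and Hoisington \cite{DH} observe that the proof of Berger's inequality in \cite{Cr2} applies to all continuous self maps of $S^2$. They also bound the displacement of all continuous self maps of convex hypersurfaces. For general metrics on $S^n$, $n\geq3$, the volume does not bound the displacement \cite{Cr3}, so $L(g)$ cannot be dropped from Theorem \ref{main}. Whether $D(g,f)$ can be dropped is a question of Gromov \cite{Gr}.

Allowing all maps makes a real difference. Let $g_\epsilon$ be the Berger metric whose Hopf fibers have length $2\pi\epsilon$. By the Borsuk--Ulam theorem, applied to the Hopf map $S^3\to S^2\subset\R^3$, every antipodal map $A$ sends some point into its own fiber. Thus $D(g_\epsilon,A)\leq\pi\epsilon$, and for small $\epsilon$ antipodal maps give no information about closed geodesics. On the other hand, the order four map $J(p,q)=(-\bar q,\bar p)$ of $S^3\subset\C^2$ sends each fiber to the opposite one. So Theorem \ref{main} gives $L(g)^3\leq192\Vol(g)$ for every metric of volume less than $\pi^3/192$ for which the Hopf map to the sphere of radius $\frac12$ does not increase distances.

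Following \cite{Cr2}, we say that a closed curve $\gamma$ in $S^3$ \emph{links its image} if $\gamma$ and $f(\gamma)$ either meet or have nonzero linking number. Let $L(g,f)$ be the infimum of the lengths of such curves. Curve shortening (Lemma \ref{shorten}) gives $L(g,f)\geq\min\{L(g),2D(g,f)\}$. Hence Theorem \ref{main} is a consequence of:

\begin{theorem}\label{ball}
Let $g$ and $f$ be as in Theorem \ref{main}, and let $0<r\leq\frac14L(g,f)$. Then some ball of radius $r$ has volume at least $\frac13r^3$.
\end{theorem}

We deduce this from Nabutovsky's form \cite{Na} of the width estimates of Guth \cite{Gu} and Papasoglu \cite{Pa}, together with a statement that involves no metric:

\begin{theorem}\label{cover}
Let $f:S^3\to S^3$ be continuous. If no point of $S^3$ lies in more than three members of an open cover, then some member contains a closed curve that links its image.
\end{theorem}

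The route taken in \cite{Cr2} is instead the filling radius estimate $\Fillrad(g)\geq\frac1{12}L(g,A)$. We obtain its sharp form, for all maps:

\begin{theorem}\label{fill}
For every Riemannian metric $g$ on $S^3$ and every continuous map $f:S^3\to S^3$,
$$\Fillrad(g)\geq\frac1{10}L(g,f).$$
The constant $\frac1{10}$ is optimal, even for $f(x)=-x$.
\end{theorem}

As in \cite{Cr2}, we study the linking number of $f(\alpha)$ with $\beta$, for nearby short loops $\alpha$ and $\beta$. If no short curve links its image, this bilinear form is skew. For an involution it is also symmetric, hence zero, and Croke uses this vanishing to extend a chain map over a filling. For general $f$ there is no such symmetry. We compute the obstruction to the extension explicitly (Lemma \ref{pentagon}) and find that it depends only on the symmetric part of the form.

Our last result shows that three is the highest dimension in which such ball and filling radius estimates hold.

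\begin{theorem}\label{high}
For every $n\geq4$ there is a continuous map $f:S^n\to S^n$, which is an antipodal map if $n\geq6$, with the following property. For every $\epsilon>0$ some Riemannian metric $g$ on $S^n$ satisfies
$$L(g)\geq6,\qquad D(g,f)\geq3,\qquad\Fillrad(g)\leq\epsilon,$$
and $\Vol B(x,r)\leq\epsilon r^{n-2}$ for all $x$ and $r$.
\end{theorem}

We do not settle Gromov's question for $S^3$, nor do we find the best constant in Theorem \ref{main}. Theorem \ref{high} does not control the total volume, and it leaves out antipodal maps of $S^4$ and $S^5$.

\subsection{Notation/Preliminaries}\label{prelim}

For a closed oriented Riemannian manifold $M$, let $\iota:M\to L^\infty(M)$ be the distance preserving map $\iota(x)=d(x,\cdot)$. The filling radius \cite{Gr} is the infimum of those $r$ for which $\iota_*[M]$ vanishes in the integral homology of the $r$-neighborhood of $\iota(M)$. Balls are open unless we say otherwise. We use the following case of the first main theorem of \cite{Na}.

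\begin{theorem}[Nabutovsky]\label{nab}
Suppose that every ball of radius $r$ in a closed Riemannian $n$-manifold has volume less than $2r^n/n!$. Then the manifold has an open cover such that each member lies in a ball of radius $r$ and no point lies in more than $n$ members. Moreover, its filling radius is at most $r$.
\end{theorem}

Theorems \ref{main}--\ref{cover} and the inequality of Theorem \ref{fill} are trivial if $f$ has a fixed point, since a constant curve then meets its image. So fix $f:S^3\to S^3$ without fixed points. The set
$$W=\{(x,y)\in S^3\times S^3: y\neq f(x)\}$$
is an open neighborhood of the diagonal.

From now on chains have rational coefficients. Regard $S^3$ as the unit quaternions. Choose a singular $3$-cocycle on $S^3$ that takes the value $1$ on $[S^3]$ and vanishes on all simplices missing the identity element. Let $u$ be its pullback under $(x,y)\mapsto f(x)^{-1}y$. Then
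\begin{equation}\label{u}
u\ \text{vanishes on chains in }W,\qquad u(x\times c)=\deg c,
\end{equation}
for every point $x$ and every $3$-cycle $c$ in $S^3$. Here $\times$ is the cross product of chains, which satisfies $\partial(a\times b)=\partial a\times b+(-1)^{\dim a}a\times\partial b$.

For any two $1$-cycles $\alpha,\beta$ in $S^3$ put
$$\Lk(\alpha,\beta)=u(\alpha\times E),\qquad\text{where }\partial E=\beta.$$
This is independent of $E$ because $H_2(S^3)=0$, and it is bilinear. When $f(\alpha)$ misses $\beta$ it is, up to a fixed sign, the intersection number of $f(\alpha)$ with $E$, which is the linking number of $f(\alpha)$ and $\beta$. Thus $\gamma$ links its image exactly when $\gamma\times\gamma\not\subset W$ or $\Lk(\gamma,\gamma)\neq0$.

If $X\subset S^3$ and $X\times X\subset W$, then \emph{$\Lk$ is well defined on $H_1(X)$}. Indeed, let $\alpha,\beta$ be cycles in $X$. If $\beta$ bounds in $X$, we may take $E$ in $X$, and $\Lk(\alpha,\beta)=0$. If $\alpha=\partial E'$ with $E'$ in $X$, then $u(\alpha\times E)=-u(E'\times\beta)=0$.

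The first lemma and its proof are taken from \cite{Cr2}.

\begin{lemma}\label{shorten}
$L(g,f)\geq\min\{L(g),2D(g,f)\}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed curve shorter than this minimum. Birkhoff's curve shortening contracts it to a point through curves $\gamma_t$ no longer than $\gamma$. These have diameter less than $D(g,f)$, so each has a neighborhood $X$ with $X\times X\subset W$. Hence $\Lk(\gamma_t,\gamma_t)$ is locally constant in $t$, and so it is zero.
\end{proof}

\begin{lemma}\label{noball}
If $4r\leq L(g,f)$, then no closed curve in a ball $B=B(p,r)$ links its image.
\end{lemma}

\begin{proof}
Any two points of $B$ lie on a closed curve shorter than $4r$, so $B\times B\subset W$. Cut a smooth closed curve in $B$ into small arcs and join their ends to $p$ by minimizing geodesics. This shows that $H_1(B)$ is generated by loops at $p$ shorter than $2r$. If $\alpha$ and $\beta$ are two such loops, then none of $\alpha$, $\beta$ and $\alpha\beta$ links its image. So $\Lk(\alpha,\beta)+\Lk(\beta,\alpha)=0$. Thus $\Lk$ is skew on $H_1(B)$.
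\end{proof}

The next lemma is the main step in the proofs of both Theorem \ref{cover} and Theorem \ref{fill}. Call a triangulation of $S^3$ \emph{fine} if $\tau\times\tau\subset W$ for each of its simplices $\tau$. Every triangulation of small enough mesh is fine.

\begin{lemma}\label{pentagon}
Let $T$ be a fine triangulation of $S^3$, and let $K\supset T$ be a finite simplicial complex in which the fundamental cycle $[T]$ bounds. Let $\phi$ be a continuous map from the $1$-skeleton of $K$ to $S^3$ that is the inclusion on the $1$-skeleton of $T$. Then some $4$-simplex of $K$ contains a closed edge path $\gamma$, with at most five edges, such that $\phi(\gamma)$ links its image.
\end{lemma}

\begin{proof}
The inclusion of $T$ and the map $\phi$ assign singular chains in $S^3$ to the oriented simplices of $T$ and to the vertices and oriented edges of $K$. Since $H_1(S^3)=H_2(S^3)=0$, this assignment extends to a chain map $c$ on the oriented chains of the $3$-skeleton of $K$. Define a $4$-cochain on $K$ by $N(\sigma)=\deg c(\partial\sigma)$. Choose a $4$-chain $z$ with $\partial z=[T]$. Then $N(z)=1$.

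Order the vertices of $K$. Write $[01\dots k]$ for a simplex with its vertices in increasing order, and suppress $c$ from the notation. Define cochains
\begin{align*}
\Phi[0123]&=u\big([0]\times[0123]+[01]\times[123]\big),\\
\Psi[01234]&=\Lk\big(\partial[012],\partial[234]\big).
\end{align*}
We evaluate $\Phi$ on $\partial[01234]$. The first terms of the five faces add up to the chain
$$([1]-[0])\times[1234]+[0]\times\partial[01234].$$
The second terms add up to
\begin{multline*}
([12]-[02])\times[234]+[01]\times([134]-[124]+[123])\\
=\partial[012]\times[234]-[01]\times\partial[1234].
\end{multline*}
The total is therefore
$$\partial\big([01]\times[1234]\big)+[0]\times\partial[01234]+\partial[012]\times[234].$$
Applying the cocycle $u$ gives $\Phi\circ\partial=N+\Psi$. Since $T$ is fine, $\Phi$ vanishes on $T$ by \eqref{u}. Evaluating on $z$, we obtain
$$\Psi(z)=-1.$$

The same holds for the cochain $\Psi'$ defined by the opposite order. Reversing five vertices is an even permutation, so
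$$\Psi'[01234]=\Psi'[43210]=\Lk(\partial[432],\partial[210])=\Lk(\partial[234],\partial[012]).$$
As $(\Psi+\Psi')(z)=-2$, there is a $4$-simplex for which $\alpha=\partial[012]$ and $\beta=\partial[234]$ satisfy $\Lk(\alpha,\beta)+\Lk(\beta,\alpha)\neq0$. Put $\nu=\partial[024]$ and $q(\gamma)=\Lk(\gamma,\gamma)$. By bilinearity,
$$\Lk(\alpha,\beta)+\Lk(\beta,\alpha)=q(\alpha+\nu+\beta)-q(\alpha+\nu)-q(\nu+\beta)+q(\nu).$$
The cycles on the right are the pentagon $01234$, the quadrilaterals $0124$ and $0234$, and the triangle $024$. One of them has $q\neq0$, and the corresponding curve links its image.
\end{proof}

\subsection{Proofs of Theorems \ref{cover}, \ref{ball} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{cover}]
We may assume that the cover $\mathcal U$ is finite. A partition of unity gives a map $\pi$ from $S^3$ to the nerve of $\mathcal U$, which has dimension at most two. The preimage of the open star of a vertex lies in the corresponding member of $\mathcal U$.

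Subdivide the nerve. The components of the preimages under $\pi$ of the new open vertex stars cover $S^3$; let $\mathcal V$ be a finite subcover. Its members are open and path connected, and no point lies in more than three of them. By the Lebesgue number lemma we may take the subdivision so small that, for each $V\in\mathcal V$, the union $V^*$ of the members of $\mathcal V$ meeting $V$ lies in a single member of $\mathcal U$.

Let $T$ be a fine triangulation each of whose simplices lies in a member of $\mathcal V$. For $V\in\mathcal V$ let $\Delta_V$ be the abstract simplex spanned by the vertices of $T$ in $V$. Put $K=\bigcup\Delta_V$, so that $K\supset T$. Every nonempty intersection of the $\Delta_V$ is a simplex, and no four of them meet. By the nerve theorem $H_3(K)=0$.

Let $\phi$ send each edge of $K$ not in $T$ to a path between its endpoints inside a member of $\mathcal V$. All the edges of $\Delta_V$ are then mapped into $V^*$. So the curve given by Lemma \ref{pentagon} lies in a member of $\mathcal U$.
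\end{proof}

\begin{proof}[Proof of Theorems \ref{ball} and \ref{main}]
Suppose that all balls of radius $r$ have volume less than $r^3/3$. Theorems \ref{nab} and \ref{cover} give a closed curve that lies in a ball of radius $r$ and links its image. By Lemma \ref{noball}, $4r>L(g,f)$. This proves Theorem \ref{ball}. For Theorem \ref{main}, take $r=\frac14\min\{L(g),2D(g,f)\}$ and use Lemma \ref{shorten}.
\end{proof}

Working with a cover rather than a filling improves the constant here, as it does in Karasev's argument for the systolic inequality in \cite{Na}.

\begin{remark}
Let $\delta(g)>0$ be the infimum of $\max d(p,q)$ over all pairs of maps $p,q$ of different degrees from a closed oriented $3$-manifold to $S^3$. Theorem \ref{main} also holds with $\delta(g)$ in place of $D(g,f)$. To see this, put $W=\{(x,y):d(x,y)<\delta(g)\}$. Every integral class in $H_3(W)$ is represented by a manifold. So the difference of the pullbacks of the fundamental cohomology class by the two projections vanishes on $W$, and there is a cocycle $u$ satisfying \eqref{u}. The proofs above apply unchanged to this pair $(W,u)$.
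\end{remark}

\subsection{Proof of Theorem \ref{fill}}

\step{Step 1: The inequality}

Let $r>\Fillrad(g)$ and $\epsilon>0$. Take a fine smooth triangulation $T$ whose edges have length, and whose simplices have diameter, less than $\epsilon$. For each vertex $x$ let $B_x$ be the ball of radius $r+\epsilon$ about $\iota(x)$ in $L^\infty(S^3)$. These balls cover the $r$-neighborhood of $\iota(S^3)$, and their nerve $K$ contains $T$. A partition of unity gives a map $\pi:\bigcup B_x\to K$.

For $y\in S^3=|T|$, both $y$ and $\pi\iota(y)$ lie in the simplex of $K$ spanned by those $x$ with $\iota(y)\in B_x$. Hence $\pi\iota$ is homotopic to the inclusion of $T$, and $[T]$ bounds in $K$. Send each edge of $K$ not in $T$ to a minimizing geodesic, which is shorter than $2(r+\epsilon)$. Lemma \ref{pentagon} gives $L(g,f)\leq10(r+\epsilon)$, and the inequality follows.

\step{Step 2: The examples}

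We use the decomposition of $S^3$ that underlies the van Kampen--Flores theorem. See \cite{VS} for the related subject of maps to polyhedra without antipodal coincidences.

Triangulate $S^3$ as the barycentric subdivision of the boundary of the $4$-simplex. The vertices are the proper nonempty subsets $S$ of $\{0,\dots,4\}$, and the simplices are the chains of such subsets. Send $S$ to the projection of its indicator vector onto the hyperplane $\sum x_i=0$ of $\R^5$, extend linearly, and project radially. This identifies the complex with the round sphere, and the simplicial map $S\mapsto S^c$ with $A(x)=-x$.

Let $t_S$ be the barycentric coordinates. Let $p_i=e_i/\sqrt2\in\R^5$, and let $p_S$ be the average of the $p_i$ with $i\in S$. Put
$$a=\sum_{|S|\leq2}t_Sp_S\in\R^5,\qquad b=(t_S)_{|S|\geq3}\in\R^{15},\qquad\tau=\sum_{|S|\geq3}t_S.$$
For $R>10$, the form $g_R=|da|^2+R^2|db|^2$ is a flat metric on each tetrahedron. The subcomplex $\Gamma=\{\tau=0\}$ is identified by $a$ with the complete graph on the five points $p_i$, whose edges have length one.

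Given $\epsilon>0$, there is a smooth metric $g\geq g_R$ whose distances exceed those of $g_R$ by at most $\epsilon$. To get it, use a cutoff function to interpolate between $g_R$ and a fixed large round metric, on thinner and thinner neighborhoods of the $2$-skeleton. Any two points are joined by almost $g_R$-minimizing polygonal paths that meet the $2$-skeleton in finitely many points. So the distance functions converge pointwise to that of $g_R$. They are uniformly Lipschitz, so the convergence is uniform.

\step{Step 3: Short curves do not link their images}

Let $\gamma$ be a closed curve of $g$-length less than $5(R-5)/(R+1)$.

Suppose first that some $t_S$ is positive along all of $\gamma$. Then $\gamma$ lies in the open star of $S$. This star is contractible, and it is disjoint from its image, the open star of $S^c$. So $\gamma$ does not link its image.

Otherwise $t_S\leq5/(2R)$ on $\gamma$ whenever $|S|\geq3$. At most two of these coordinates are nonzero at any point, so $\tau\leq5/R$ on $\gamma$. Thus $\gamma$ lies in $X=\{\tau<\frac12\}$, which is disjoint from $A(X)=\{\tau>\frac12\}$. The map $h=a/(1-\tau)$ is a deformation retraction of $X$ onto $\Gamma$. Since $|h|\leq1/\sqrt2$ and $|d\tau|\leq\sqrt2|db|$, along $\gamma$ we have
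$$|dh(\gamma')|\leq\frac{|da(\gamma')|+|db(\gamma')|}{1-\tau}\leq\frac{R+1}{R-5}\,|\gamma'|_g .$$
Hence $h(\gamma)$ is shorter than $5$ and misses some vertex $p_i$. It is therefore homotopic in $\Gamma$ to a curve in the graph on the other four vertices. That graph lies in the link of the vertex $\{i\}^c$. So $\gamma$ is homotopic within $X$ to a curve in the open star of $\{i\}^c$, and $\Lk(\gamma,\gamma)=0$ by the first case. We conclude that
$$L(g,A)\geq5\,\frac{R-5}{R+1}.$$

\step{Step 4: The filling radius of the examples}

The image $P=b(S^3)$ is a two dimensional polyhedron. The fiber of $b$ over $y\in P$ is a complete graph with edges of $g_R$-length $1-\tau$, or a point if $\tau=1$. Its vertex set $V_y$ is its intersection with the closed set on which $t_S=0$ for all $S$ with $|S|=2$. By compactness, $V_{y'}$ lies within $\epsilon/2$ of $V_y$ for all $y'$ near $y$.

The set $V_y$ has $g$-diameter at most $1+\epsilon$. So the function
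$$k_y=\tfrac12\Big(\max_{v\in V_y}d(v,\cdot)+\min_{v\in V_y}d(v,\cdot)\Big)$$
is within $(1+\epsilon)/2$ of $\iota(v)$ for each $v\in V_y$. Combining the $k_y$ by a partition of unity on $P$ gives a continuous map $k:P\to L^\infty(S^3)$ with $\|k(y)-\iota(v)\|\leq\frac12+\epsilon$ for all $v\in V_y$.

Every $x\in S^3$ is within $\frac12+\epsilon$ of some $v\in V_{b(x)}$. The segment from $\iota(x)$ to $k(b(x))$ then stays within $\frac12+\epsilon$ of $\iota(v)$. These segments deform $\iota$ to a map that factors through $P$, and $H_3(P)=0$. So $\Fillrad(g)\leq\frac12+\epsilon$. Letting $R\to\infty$ and $\epsilon\to0$ shows that $\frac1{10}$ is optimal.\qed

\subsection{Proof of Theorem \ref{high}}

Let $m=1$ if $n=4,5$, and let $m=2$ if $n\geq6$. We take $S^n$ to be the unit sphere in $\C^m\times\C\times\R\times\R^{n-2m-2}$, with points $x=(z_1,z_2,t,w)$. The torus $T^2$ acts by multiplying $z_1$ and $z_2$ by unit complex numbers; let $X_1,X_2$ be the generating vector fields. For a covector $\xi$ put $\mu_j=\xi(X_j)$ and $\mu=\mu_1+i\mu_2$. Define
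$$\zeta=|z_2|^2-|z_1|^2+2it,\qquad Q_x(\mu)=|\mu+\zeta\bar\mu|^2+|w|^2|\mu|^2 .$$
Let $g$ be the smooth invariant metric whose dual norm is
$$|\xi|^2=R^{-2}|\xi|_0^2+|\mu|^2+\lambda^2Q_x(\mu),$$
where $|\cdot|_0$ is the round norm. This is a Cheeger deformation of the sphere of radius $R$ in which the metric on the torus varies from orbit to orbit. We first choose $\lambda$ large, and then $R$ large depending on $\lambda$.

\step{Step 1: Volumes of balls}

The orbit space of $g$ is isometric to that of the round sphere of radius $R$, since the two dual norms agree where $\mu=0$. This is an $(n-2)$-dimensional Alexandrov space of nonnegative curvature. Its $r$-balls therefore have at most the Euclidean volume $\omega_{n-2}r^{n-2}$ (see \cite[Chapter 10]{BBI}).

On a free orbit, the inverse of the Gram matrix of $X_1,X_2$ dominates the form $|\mu|^2+\lambda^2Q_x(\mu)$. This form has determinant at least $\lambda^2$, because $\max_{|\mu|=1}|\mu+\zeta\bar\mu|=1+|\zeta|$. So the orbit has area at most $4\pi^2/\lambda$, and the coarea formula gives
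$$\Vol B(x,r)\leq4\pi^2\omega_{n-2}\lambda^{-1}r^{n-2}.$$
Theorem \ref{nab} now gives $\Fillrad(g)\leq C(n)\lambda^{-1/2}$. Both bounds are independent of $R$. Fix $\lambda$ so large that they imply those in the theorem.

\step{Step 2: The map and its displacement}

If $m=1$, let $f(x)$ be the unit vector in the direction of $-(z_1,2z_2,t,w)$. If $m=2$, recall that $J(p,q)=(-\bar q,\bar p)$ and put
$$f(x)=-\left(\frac{z_1+z_2Jz_1}{\sqrt{1+|z_2|^2}},\,z_2,\,t,\,w\right).$$
The vector $Jz_1$ is Hermitian orthogonal to $z_1$ and has the same length, so $f$ preserves the sphere. Since $J$ is antilinear and $J^2=-1$, we have $(1-z_2J)(1+z_2J)=1+|z_2|^2$, so $f$ is an involution. A fixed point would have $z_2=t=w=0$ and then $z_1=-z_1$. Thus $f$ is an antipodal map.

In both cases $f$ has the following two properties.
\begin{itemize}
\item[(a)] If $f(x)$ lies in the orbit of $x$, then $|z_1|=1$ or $|z_2|=1$.
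\item[(b)] If $z_j(x)\neq0$, then the Hermitian product $\langle z_j(f(x)),z_j(x)\rangle$ is real and negative.
\end{itemize}

Put $e_1=1$ and $e_2=i$. Note that $Q_x(e_j)=0$ where $|z_j|=1$. Choose $0<\eta<\frac14$ such that $\lambda^2Q_x(e_j)<\frac1{100}$ where $|z_j|^2>1-2\eta$.

On the compact set where both $|z_j|^2\leq1-\eta$, property (a) shows that the orbits of $x$ and $f(x)$ are at distance at least $cR$, with $c>0$ independent of $R$.

Now let $|z_j(x)|^2>1-\eta$. A path of length less than $3$ starting at $x$ stays within round distance $3/R$ of the orbit of $x$. So for large $R$ it stays where $|z_j|^2>1-2\eta$ and $|\langle z_j,z_j(x)\rangle|>\frac12$. There the $1$-form $\xi=d\arg\langle z_j,z_j(x)\rangle$ has $\mu=e_j$ and $|\xi|_0\leq2$. Hence $|\xi|^2\leq4R^{-2}+1.01<(\pi/3)^2$, and by (b) the path cannot reach $f(x)$. Thus $D(g,f)\geq3$ for all large $R$.

\step{Step 3: Limits of short closed geodesics}

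Along a unit speed geodesic $x(s)$ the momentum $\mu$ is constant, and $|\mu|\leq1$. By Hamilton's equations and the invariance of the metric, $x(s)=\theta(s)\cdot y(s)$ with $\theta(s)\in T^2$. Here $y$ moves on the sphere of radius $R$ in the potential $\frac12\lambda^2Q_y(\mu)$, with $\mu$ held fixed. Explicitly, put $\kappa=R^2|y'|_0^2$, let $\nabla$ be the round gradient in $y$, and write $z_j(s)$ for the components of $y(s)$. Then
\begin{equation}\label{motion}
R^2y''=-\kappa y-\tfrac12\lambda^2\nabla Q_y(\mu),\qquad
\theta'=\mu+\tfrac12\lambda^2\operatorname{grad}_\mu Q_y(\mu),
\end{equation}
\begin{equation}\label{conserved}
\kappa+|\mu|^2+\lambda^2Q_y(\mu)=1,\qquad\mu_j=R^2\operatorname{Im}\langle z_j',z_j\rangle .
\end{equation}

Suppose that there are closed geodesics of length at most $6$ for a sequence $R\to\infty$. We will derive a contradiction. Pass to a subsequence along which $y(0)\to y_*$, $\mu\to\mu_*$ and $Ry'(0)\to v$. By \eqref{motion}, $Ry''=O(1/R)$. Hence $y(s)\to y_*$, $R(y(s)-y(0))\to sv$ and $\kappa\to|v|^2$, uniformly on bounded intervals.

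We claim that $v=0$. The orbit of $y(s)$ is periodic in $s$, so $Ry(s)$ is always within Euclidean distance $6$ of the orbit of $Ry(0)$. Hence the $t$ and $w$ components of $v$ vanish. So does its $z_j$ component $v_j$, if $R|z_j(0)|$ is bounded along a subsequence. If instead $R|z_j(0)|\to\infty$, then the orbit circles, as seen from $Rz_j(0)$, subconverge to a line, and $v_j$ must be parallel to it. By \eqref{conserved}, the component of $v_j$ along that line is $\lim\mu_j/(R|z_j(0)|)=0$. This proves the claim.

Thus $\kappa\to0$, and \eqref{conserved} shows that $\mu_*\neq0$.

\step{Step 4: The limit satisfies $Q_{y_*}(\mu_*)=0$}

Put $E(y)=Q_y(\mu_*)$. The function $E(y(s))$ is periodic, and by \eqref{motion}
$$R^2\frac{d^2}{ds^2}E(y(s))\to-\tfrac12\lambda^2|\nabla E(y_*)|^2$$
uniformly on $[0,6]$. So $y_*$ is a critical point of $E$ on the sphere.

The formula for $Q$ expresses $E$ as a convex quadratic function of $r_1=|z_1|^2$, $r_2=|z_2|^2$, $t$ and $w$. Write its gradient in $\R^{n+1}$ at $y_*$ as $2\rho y_*$, and put $b_j=\rho-\frac{\partial E}{\partial r_j}(y_*)$. Then $b_jr_j=0$ at $y_*$. Also $b_1+b_2=2\rho$, since $E$ involves $r_1,r_2$ only through $r_2-r_1$. The $z_j$ component of \eqref{motion} reads
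$$R^2z_j''=(\lambda^2b_j+o(1))z_j,$$
with a real coefficient. If this coefficient is positive, then the periodic function $|z_j|^2$ has positive second derivative wherever it is nonzero, so it vanishes identically. Therefore:
\begin{equation}\label{repel}
\text{if }b_j>0,\text{ then }z_j\equiv0\text{ and }\mu_j=0\text{ for all large }R.
\end{equation}

Suppose first that $b_1,b_2\leq0$. Then $\rho\leq0$, so $E-\rho(r_1+r_2+t^2+|w|^2-1)$ is convex in $(r_1,r_2,t,w)$. At $y_*$ its derivatives in $t$ and $w$ vanish, and its derivative in $r_j$ is $-b_j\geq0$, with $b_jr_j=0$. So $y_*$ minimizes it over $r_1,r_2\geq0$, and hence minimizes $E$ on the sphere. This minimum is zero, because on the subsphere $w=0$ the function $\zeta$ takes every value of modulus one, including $-\mu_*/\bar\mu_*$.

Suppose next that $b_2>0$. By \eqref{repel}, $\mu_*$ is real and $y_*$ lies on the subsphere $z_2=0$. On this subsphere
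$$E=\mu_*^2\big((t^2+|w|^2)^2+4t^2+|w|^2\big),$$
so at a critical point either $E=0$ or $z_1=0$. If $z_1=0$ at $y_*$, then $b_1-b_2=4\mu_*^2>0$. Now \eqref{repel} gives $\mu_*=0$, which is false. So $E(y_*)=0$. The case $b_1>0$ is the same, with the indices exchanged and $\mu_*$ imaginary.

\step{Step 5: The contradiction}

By Step 4 and \eqref{conserved}, $|\mu_*|=1$. The form $Q_{y_*}$ is nonnegative and vanishes at $\mu_*$, so its gradient vanishes there too. Hence $\theta'\to\mu_*$ by \eqref{motion}.

At $y_*$ we have $w=0$ and $\zeta=-\mu_*^2$. Thus $r_2-r_1=\mu_{*2}^2-\mu_{*1}^2$ and $r_1+r_2=1-t^2\geq\frac34$. Choose $j$ with $|\mu_{*j}|\geq1/\sqrt2$. Then $z_j(y_*)\neq0$, and the derivative of $\arg\langle z_j(x(s)),z_j(y_*)\rangle$ tends to $\mu_{*j}$ uniformly on $[0,6]$. For large $R$, the change in this argument over one period of the geodesic is therefore nonzero and less than $2\pi$ in absolute value. This is impossible for a closed curve. Hence $L(g)>6$ for all large $R$.\qed

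\begin{thebibliography}{BBI}

\bibitem[Be]{Be} M. Berger, \emph{Volume et rayon d'injectivit\'e dans les vari\'et\'es riemanniennes de dimension 3}, Osaka J. Math. 14 (1977), 191--200.

\bibitem[BBI]{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem[Cr1]{Cr1} C. B. Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988), 1--21.

\bibitem[Cr2]{Cr2} C. B. Croke, \emph{The volume and lengths on a three sphere}, Comm. Anal. Geom. 10 (2002), 467--474; arXiv:math/0003102.

\bibitem[Cr3]{Cr3} C. B. Croke, \emph{Small volume on big $n$-spheres}, Proc. Amer. Math. Soc. 136 (2008), 715--717.

\bibitem[DH]{DH} J. Dibble and J. A. Hoisington, \emph{Area and antipodal distance in convex hypersurfaces}, arXiv:2604.02667.

\bibitem[Gr]{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

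\bibitem[Gu]{Gu} L. Guth, \emph{Volumes of balls in Riemannian manifolds and Uryson width}, J. Topol. Anal. 9 (2017), 195--219.

\bibitem[Na]{Na} A. Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. 26 (2022), 3123--3142; arXiv:1909.12225.

\bibitem[Pa]{Pa} P. Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. 30 (2020), 574--587.

\bibitem[VS]{VS} A. Yu. Volovikov and E. V. Shchepin, \emph{Antipodes and embeddings}, Sb. Math. 196 (2005), 1--28.

\end{thebibliography}

\end{document}
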